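\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{microtype,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{itemsep=3pt,topsep=5pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\M}{\mathcal M}
\newcommand{\Sstr}{\mathcal S}
\newcommand{\Lang}{\mathcal L}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Pclass}{\mathsf P}
\newcommand{\NPclass}{\mathsf{NP}}
\newcommand{\SAT}{\operatorname{SAT}}
\newcommand{\acl}{\operatorname{acl}}
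\newcommand{\inp}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Code}{\operatorname{Code}}
\newcommand{\hA}{\widehat A}

\title{$\mathsf P=\mathsf{NP}$ over expansions of the real and complex fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study unit-cost computation over first-order structures, with arbitrary elements as nondeterministic witnesses. We prove that the ordered field of real numbers and the field of complex numbers can each be expanded by one unary function and one unary predicate so that $\Pclass=\NPclass$ holds over the expansion. The universe is not enlarged and no complexity hypothesis is used. Over the real field with division, a single unary function suffices. More generally, every uncountable geometric structure of finite signature, with two named elements and with all infinite definable sets of full cardinality, has an expansion by a binary operation and a unary predicate satisfying $\Pclass=\NPclass$. Poizat's proposal of a truth predicate for existential formulas can therefore be carried out over these structures, although Prunescu has shown that it fails whenever a pairing function is definable. We replace pairing by a function subject to a Schanuel-type inequality. A formula with parameters receives polynomially many codes, and its truth value is the parity of the number of codes in the predicate. As an application, a local field has a finite expansion with $\Pclass=\NPclass$ if and only if its characteristic is zero.
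\end{abstract}

\section{Introduction}
\label{sec:introduction}

Blum, Shub and Smale defined the classes $\Pclass$ and $\NPclass$ over the real and the complex numbers and asked whether they differ \cite{BSS}. Goode and Poizat showed that the definitions make sense over any first-order structure \cite{Goode,Poizat1995}. In that setting $\Pclass=\NPclass$ means that a block of existential quantifiers can be eliminated in polynomial time. Poizat proposed to obtain a structure with this property by adjoining a unary predicate $V$ which records the truth of existential formulas, including the formulas that mention $V$ \cite{Poizat2000}.

The difficulty is that a formula has an unbounded number of parameters, whereas a primitive has a fixed arity. If an oracle may be queried on tuples of every length, the method of Baker, Gill and Solovay \cite{BGS} gives a relativized collapse over the reals \cite{Emerson} and over other structures \cite{Gassner2009}. Such an oracle is an infinite family of relations. Ga\ss ner has examined the obstacles to compressing it to a relation of fixed arity \cite{Gassner2009}.

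Structures of finite signature with $\Pclass=\NPclass$ were found by Hemmerling \cite{Hemmerling}, Ga\ss ner \cite{Gassner2007} and Prunescu \cite{Prunescu2006}. Their universes consist of words, or of similar objects designed to carry codes. In particular, Ga\ss ner obtains a collapse from a given structure by first extending it to a structure of strings over its elements. Prunescu has recently shown that strings cannot be coded back into single elements: no structure with a definable pairing function satisfies $\Pclass=\NPclass$ \cite{Prunescu2026}. This rules out every finite expansion of Malcev's tree algebra and of arithmetic. The positive examples with binary operations in that paper all derive from the unary structure of \cite{Prunescu2006}. These results leave undecided the two structures with which the subject began.

\begin{question}
\label{question}
Does the ordered field $\R$, or the field $\CC$, have an expansion by finitely many functions and relations over which $\Pclass=\NPclass$?
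\end{question}

We show that both do. There are a unary function $f$ and a unary predicate $V$ such that
\[
 (\R;+,-,\cdot,<,0,1,f,V)
\]
satisfies $\Pclass=\NPclass$, and likewise for $\CC$. The proof uses only the dimension theory of these fields. Theorem~\ref{thm:main} is stated for geometric structures, and it also covers the $p$-adic fields and the real exponential field. Together with Prunescu's theorem, it determines exactly which local fields admit a collapse. The added primitives are built by transfinite recursion, and the result does not decide $\Pclass$ versus $\NPclass$ over the pure fields.

Here is the idea. We require that any $k$ distinct pairs $(x,f(x))$ have transcendence degree at least $k$. The operation $x*y=f(x+y)$ is not injective, but along suitable computations it behaves like the operation of a free algebra. We use it to attach polynomially many long codes to a formula $\psi$ and a tuple $\bar a$. When these codes are created in the construction, one of them will normally determine $(\psi,\bar a)$. A machine cannot tell which one, so it reads the parity of $V$ on all of them. The value of $V$ at the distinguished code makes the parity correct.

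Most of the work concerns self-reference. A witness for $\psi(\bar a)$ may involve codes of other formulas, or of $\psi$ itself. We show that the truth of $\psi(\bar a)$ can nevertheless be fixed by data lying within polynomially many applications of $f$ from what is already constructed, and we make the codes longer than this bound. For this purpose we enclose a witness in a configuration that can be copied without violating any parity condition. The configuration may have enormous dimension, but its depth and its number of generators are polynomially bounded.

Several ingredients have a history. The recursive definition of a padded truth predicate comes from \cite{BGS,Poizat2000,Hemmerling,Gassner2007,Prunescu2006}. Predimensions and strong extensions are due to Hrushovski \cite{Hrushovski}. Functions on algebraically closed fields obeying the above inequality were studied by Zilber and Koiran \cite{Zilber,Koiran2005}. Rigid extensions go back to Shelah and Spencer \cite{ShelahSpencer}. The descent argument at the start of Lemma~\ref{lem:envelope} is standard; a version bounded by dimension instead of depth is used in \cite{Koiran2003}. The treatment of $V$ is related to the generic predicates of \cite{ChatzidakisPillay}. Using many imperfect codes in place of one injective code is in the spirit of Kolmogorov's superposition theorem \cite{Kolmogorov}. All the required statements about predimension are proved below.

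Section~\ref{sec:setting} fixes the setting and defines the codes. Section~\ref{sec:local} develops the notion of a local formula, Section~\ref{sec:truth} constructs $f$ and $V$, and Section~\ref{sec:fields} gives the applications.

\section{Computation and codes over a geometric structure}
\label{sec:setting}

\subsection{Machines and satisfaction}

We use the model of \cite{Poizat1995}, in the form given in \cite[Section~2]{Prunescu2026}. Let $\Sstr$ be a structure of finite signature with two distinct constants $0,1$. A tape cell holds one element, the size of an input is its number of cells, and each primitive operation or test, including equality, takes one step. Nondeterministic machines guess arbitrary elements. The problem $\SAT(\Sstr)$ asks, for a binary encoding of an existential formula $\psi(\bar x)$ and a tuple $\bar a$, whether $\Sstr\models\psi(\bar a)$. We need two known results.

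\begin{proposition}[{\cite[Proposition~2.7 and Lemma~2.11]{Prunescu2026}}]
\label{prop:sat}
If $\SAT(\Sstr)\in\Pclass(\Sstr)$, then $\Pclass(\Sstr)=\NPclass(\Sstr)$. The equality then also holds when each program may use finitely many additional constants.
\end{proposition}

\begin{theorem}[Prunescu {\cite[Corollary~4.11]{Prunescu2026}}]
\label{thm:pairing}
If an injection $S^2\to S$ is definable with parameters in $\Sstr$, then $\Pclass(\Sstr)\ne\NPclass(\Sstr)$.
\end{theorem}

The second result is used only in Section~\ref{sec:fields}.

\subsection{Geometric structures}

\begin{definition}[Geometric and full structures]
An infinite structure $\M$ is \emph{geometric} \cite{HrushovskiPillay} if algebraic closure has the exchange property in every model of its theory, and that theory eliminates the quantifier $\exists^\infty$. We call $\M$ \emph{full} if its universe $M$ is uncountable and every infinite subset of $M$ definable with parameters has cardinality $|M|$.
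\end{definition}

The fields $\R$ and $\CC$ are full and geometric, and their dimension is transcendence degree. Until the end of Section~\ref{sec:truth}, we fix a full geometric structure $\M$ in a countable signature $\Lang$ with distinct constants $0,1$. Let $T$ be its theory. The words \emph{closed}, \emph{independent} and \emph{dimension} always refer to the algebraic closure $\acl$ of $T$. Juxtaposition of parameter sets denotes union. Dimension is additive, has finite character, and does not increase when the base grows. We also use the following facts.

\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} If $\dim(\bar b/\bar a)\le k$, then some $\Lang$-formula true of $(\bar a,\bar b)$ implies this inequality for all its solutions in models of $T$. We say that it \emph{certifies} the inequality.
\item\label{G2} Suppose that $\varphi(\bar a,\bar b)$ holds in a model of $T$ and $\dim(\bar b/\bar a)=k$. There is an $\Lang$-formula $\varphi^\sharp$ true of $\bar a$ with this property: if $D\subseteq M$, $|D|<|M|$, and $\bar a'\subseteq D$ satisfies $\varphi^\sharp$, then some $\bar b'\subseteq M$ satisfies $\varphi(\bar a',\bar b')$ and $\dim(\bar b'/D)\ge k$.
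\end{enumerate}

For \ref{G1}, state that the tuple is algebraic over $\bar a$ and at most $k$ of its coordinates, with an explicit bound on the number of solutions. For \ref{G2}, assume that the first $k$ coordinates are independent, and take $\exists^\infty y_1\cdots\exists^\infty y_k\,\exists\bar y_{>k}\,\varphi$. Fullness allows each of these coordinates to be chosen outside the closure of $D$ and the preceding ones.

\subsection{The codes of an existential formula}
\label{subsec:codes}

We treat two cases at once. Fix $r\in\{1,2\}$ and a map $\circ:M^2\to M^r$ such that either
\begin{itemize}
\item $r=2$ and $x\circ y=(x,y)$, or
\item $r=1$ and $\circ$ is a left and right cancellative term operation of $\M$, such as addition in a field.
\end{itemize}
In both cases any two of $x$, $y$, $x\circ y$ determine the third, definably in $T$. We shall adjoin a function $f:M^r\to M$ and a predicate $V\subseteq M$. Put
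\[
 x*y=f(x\circ y),\qquad
 z*W=(\cdots((z*y_1)*y_2)\cdots)*y_l
 \quad\text{for a word }W=y_1\cdots y_l.
\]

An existential formula $\psi(\bar x)=\exists\bar y\,\theta$ is \emph{normal} if $\theta$ is a Boolean combination of $\Lang$-formulas and of atoms $f(\bar v)=v$ and $V(v)$ whose arguments are variables. Every existential formula is made normal in polynomial time by naming its subterms. Let $w_\psi$ be an explicit binary encoding of $\psi$, including the list $\bar x$, so that $\psi$ has at most $|w_\psi|$ variables. Set
\[
 m_0=10,\qquad m_{n+1}=m_n^{11},\qquad \rho_n=m_n^{10}.
\]
The \emph{level} of $\psi$ is the least $n$ with $|w_\psi|\le m_n$. Each level contains finitely many formulas. An \emph{instance} is a pair $(\psi,\bar a)$, where $\psi$ is normal and $\bar a=(a_1,\ldots,a_k)$ assigns values to $\bar x$.

\begin{definition}[Codes]
For an instance of level $n$ and $p,q\in\{0,1,a_1,\ldots,a_k\}$, put
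\[
 z_{p,q}=(p*q)*0^{\rho_n},\qquad
 W(\psi,\bar a)=0^{\rho_n}\,a_1\cdots a_k\,w_\psi\,0\,1^{|w_\psi|},
\]
where exponents denote repetition of a letter. The set of all elements $z_{p,q}*W(\psi,\bar a)$ is denoted by $\Code(\psi,\bar a)$.
\end{definition}

Each code of level $n$ is computed with at most
\begin{equation}
 2\rho_n+3m_n+2\le m_{n+1}
 \label{eq:length}
\end{equation}
applications of $*$. If one of the words $W(\psi,\bar a)$ is a suffix of another, the two instances are equal: reading from the right gives first $|w_\psi|$, then $\psi$, then $\bar a$. Our aim is to make $\psi(\bar a)$ true exactly when $|V\cap\Code(\psi,\bar a)|$ is odd.

\section{Predimension and local formulas}
\label{sec:local}

\subsection{Admissible structures}

Let $N$ be a closed subset of a model of $T$, equipped with a total function $f:N^r\to N$ and a predicate $V$. We regard each $\Lang$-formula as a relation symbol on $N$, evaluated in the ambient model. A map preserving these relations is called \emph{elementary}. Such a map sends closed sets onto closed sets.

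An \emph{edge} is a tuple $e=(\bar u,f(\bar u))$, with input $\inp e=\bar u$ and output $\out e=f(\bar u)$. For closed $A$, let $E(A)$ be the set of edges with all coordinates in $A$. Inside $\dim$ and $\acl$, a set of edges stands for the set of its coordinates. For a finite set $Y$ of edges put
\[
 \delta(Y/A)=\dim(Y/A)-|Y|.
\]
This number does not increase when $A$ grows, and for disjoint $Y,Z$,
\begin{equation}
 \delta(Y\cup Z/A)=\delta(Y/A)+\delta(Z/AY).
 \label{eq:chain}
\end{equation}

\begin{definition}[Admissible structures and strong sets]
The structure $N$ is \emph{admissible} if $\delta(Y/\varnothing)\ge0$ for every finite set $Y$ of edges. A closed set $A\subseteq N$ is \emph{strong} if $\delta(Y/A)\ge0$ for every finite $Y$ disjoint from $E(A)$. We write $N\le N'$ if $N$ is a substructure of $N'$ and is strong in it.
\end{definition}

Admissibility places no condition on $V$. The admissible structures form an elementary class: closedness is expressed by counting solutions of algebraic formulas, and the inequalities by \ref{G1}. In an admissible structure, a closed set $B$ of finite dimension contains at most $\dim B$ edges. By \eqref{eq:chain}, the relation $\le$ is transitive, and $N'$ is admissible if $N\le N'$ and $N$ is admissible. The rest of this section takes place in admissible structures.

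\subsection{Small sets and rigid sets}

\begin{definition}[Small and rigid sets]
Let $Y$ be a finite set of edges. It is \emph{$s$-small over $A$} if it has a partition into possibly empty layers $Y_1,\ldots,Y_s$ whose \emph{cost}
\[
 \sum_{i=1}^s\dim(\inp Y_i/AY_{<i})
\]
is at most $s$. It is \emph{rigid over $A$} if $\delta(Y/A)<\delta(Y'/A)$ for every proper subset $Y'$. A closed set $A$ is \emph{$s$-strong} if $\delta(Y/A)\ge0$ for every $Y$ that is $s$-small over $A$ and disjoint from $E(A)$.
\end{definition}

Smallness bounds the depth and the number of generators, but not the number of edges. By \eqref{eq:chain}, rigidity says that $\delta(Y'/A(Y\setminus Y'))<0$ for every nonempty $Y'\subseteq Y$. Both properties thus follow from finitely many upper bounds on dimensions. By \ref{G1}, if a list of distinct edges is $s$-small and rigid over a tuple, one $\Lang$-formula certifies this.

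\begin{lemma}[Small sets]
\label{lem:small}
Let $Y$ be $s$-small over $A$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $B\supseteq A$ is closed, then $Y\setminus E(B)$ is $s$-small over $B$.
\item If $Z$ is disjoint from $Y$ and $t$-small over $AY$, then $Y\cup Z$ is $(s+t)$-small over $A$.
\item If $Y'\subseteq Y$, $A'\subseteq A$, $k\ge0$ and $\delta(Y'/A')\le\delta(Y/A)+k$, then $Y'$ is $(s+k)$-small over $A'$.
\item If $\delta(Y/A)\ge0$ and $e_1,\ldots,e_l\in Y$ are distinct, with $\out e_j\in\acl(\inp e_{j+1})$ for $j<l$, then $l\le s(s+1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a) restrict the layers, and for (b) concatenate them. Define the \emph{defect} of a partition by
\[
 \sum_i\bigl(|Y_i|-\dim(\out Y_i/A\,Y_{<i}\inp Y_i)\bigr).
\]
By additivity, the cost equals $\delta(Y/A)$ plus the defect. No summand of the defect increases when edges are deleted or the base is reduced. This proves (c).

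In (d), the defect is at most $s$. Suppose that $e_j\in Y_i$ and $e_{j+1}\in Y_{\le i}$. Then $\out e_j\in\acl(Y_{<i}\inp Y_i)$, so $e_j$ contributes one to the defect. There are at most $s$ such indices $j$. The sequence therefore splits into at most $s+1$ runs on which the layer strictly increases.
\end{proof}

\begin{lemma}[Rigid sets]
\label{lem:rigid}
Let $B$ be closed and let $X$ be rigid over $A\subseteq B$. If $B$ is strong, or if $B$ is $s$-strong and $X$ is $s$-small over $A$, then $X\subseteq E(B)$. Conversely, if $E(B)$ contains every set that is $s$-small and rigid over $B$, then $B$ is $s$-strong.
\end{lemma}
\begin{proof}
If $X'=X\setminus E(B)$ is nonempty, then $\delta(X'/B)\le\delta(X'/A(X\setminus X'))<0$. With Lemma~\ref{lem:small}(a), this gives the first assertion. For the converse, let $Y$ show that $B$ is not $s$-strong. Among the subsets of $Y$ minimizing $\delta(\cdot/B)$, take one minimal under inclusion. It is nonempty and rigid, and it is $s$-small by Lemma~\ref{lem:small}(c).
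\end{proof}

Define the sets reached in $j$ applications of $f$ by
\[
 F_0(B)=\acl(B),\qquad F_{j+1}(B)=\acl\bigl(F_j(B)\cup f(F_j(B)^r)\bigr).
\]
For closed $B$, let $\Lambda_1(B)$ consist of the edges outside $E(B)$ with input in $B$. For $j\ge2$, let $\Lambda_j(B)$ consist of the edges whose input is contained in $F_{j-1}(B)$ but not in $F_{j-2}(B)$. Then $F_j(B)=\acl(B\out\Lambda_{\le j}(B))$. A finite set $Z\subseteq\Lambda_{\le j}(B)$ is \emph{supported} if
\[
 \inp(Z\cap\Lambda_i(B))\subseteq\acl\bigl(B\out(Z\cap\Lambda_{<i}(B))\bigr)
 \quad\text{for all }i.
\]
By finite character, every finite subset of $\Lambda_{\le j}(B)$ lies in a supported one. When we say that the outputs of some edges are independent, we include that distinct edges have distinct outputs.

\begin{lemma}[Freeness]
\label{lem:free}
If $B$ is $K$-strong, the outputs of $\Lambda_{\le K}(B)$ are independent over $B$, and $F_j(B)$ is $(K-j)$-strong for $j<K$. In particular, if $B$ is strong, so is every $F_j(B)$.
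\end{lemma}
\begin{proof}
A supported $Z\subseteq\Lambda_{\le j}(B)$, with $j\le K$, is $j$-small over $B$ with cost zero. Hence $|Z|\le\dim(Z/B)=\dim(\out Z/B)$. This proves independence, and shows that $\delta(Z/B)=0$.

Let $Y$ be $(K-j)$-small over $F_j(B)$ and disjoint from $E(F_j(B))$. Choose a supported $Z\subseteq\Lambda_{\le j}(B)$ such that every set of coordinates of $Y$ has the same dimension over $BZ$ as over $F_j(B)$. Then $Z\cup Y$ is $K$-small over $B$, and $0\le\delta(Z\cup Y/B)=\delta(Y/F_j(B))$.
\end{proof}

\subsection{Enclosing a witness}

The next lemma separates the surroundings of a witness into a part $A$, which is attached to the parameters, and a part which can be copied over $A$.

\begin{lemma}[Envelope]
\label{lem:envelope}
Let $\bar a\subseteq\bar b$, with $|\bar b|\le m$, and let $K\ge1$. Put
\[
 s=m(K+1)+1,\qquad t=s(s^2+1).
\]
There are closed sets $A\subseteq B$ of finite dimension, with $A=\acl(\bar aE(A))$ and $B=\acl(\bar bE(B))$, such that:
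\begin{enumerate}[label=\textup{(\alph*)}]
\item $A$ and $B$ are $K$-strong;
\item every edge of $E(B)$ with input in $A$ belongs to $E(A)$;
\item $Y=E(B)\setminus E(A)$ is $s$-small over $A$, and $\delta(Y'/A)\ge0$ for all $Y'\subseteq Y$;
\item $A\subseteq F_t(\bar aX_0)$ for some $X_0\subseteq E(A)$ that is $s$-small and rigid over $\bar a$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with $B=\acl(\bar b)$. As long as $B$ is not $K$-strong, adjoin a $K$-small set showing this and take the closure. Each step decreases $\dim B-|E(B)|$, which is nonnegative and initially at most $m$. After at most $m$ steps, $B$ is $K$-strong. Put the edges of $E(B)$ that were not explicitly adjoined into a last layer, of cost zero. Then $E(B)$ is $(mK+1)$-small over $\bar b$. By Lemma~\ref{lem:small}(c), it is $s$-small over $\bar a$.

Among the subsets of $E(B)$ minimizing $\delta(\cdot/\bar a)$, let $X_0$ be minimal under inclusion. It is rigid over $\bar a$. Put $A_j=\acl(\bar aX_{\le j})$, and let $X_{j+1}$ consist of the edges of $E(B)\setminus X_{\le j}$ with input in $A_j$. Since $\delta(X_{j+1}/A_j)\le0$, each $X_{\le j}$ is again a minimizer, and the outputs of $X_{j+1}$ are independent over $A_j$. In particular $E(A_j)=X_{\le j}$. Let $l$ be least with $X_{l+1}=\varnothing$, and set $A=A_l$.

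Assertion (b) holds by construction. Assertion (c) follows from Lemma~\ref{lem:small}(a) and the minimizing property. If $Z$ is $K$-small over $A$ and disjoint from $E(A)$, then
\[
 \delta(Z/A)\ge\delta(Z\cap E(B)/A)+\delta(Z\setminus E(B)/B)\ge0,
\]
which proves (a). All minimizers are $s$-small over $\bar a$ by Lemma~\ref{lem:small}(c). Since $A\subseteq F_l(A_0)$, it remains to prove that $l\le t$.

The set $U=X_1\cup\cdots\cup X_l$ is $s$-small over $A_0$; fix layers $U_1,\ldots,U_s$ showing this. For $1\le j\le l$, let $\mu(j)$ be the least $i$ such that $U_i$ meets $X_j$. For a fixed $i$, consider
\[
 J_i=\{\,1\le j<l:\ \mu(j+1)=i\le\mu(j)\,\}.
\]
For $j\in J_i$, some edge in $U_i\cap X_{j+1}$ has an input coordinate $c_j\in A_j\setminus A_{j-1}$, while $U_{<i}$ does not meet $X_j$. The elements $c_j$, $j\in J_i$, together with the outputs of $U_{<i}$, are independent over $A_0$. Indeed, those associated with a given index $j$ lie in $A_j$ and are independent over $A_{j-1}$. All these elements are coordinates of $U_{<i}$ or of $\inp U_i$, and
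\[
 \dim(U_{<i}\inp U_i/A_0)\le|U_{<i}|+s.
\]
Thus $|J_i|\le s$. Consequently $\mu$ fails to increase at most $s^2$ times, and $l\le s(s^2+1)$.
\end{proof}

\begin{lemma}[The part to be copied]
\label{lem:position}
In Lemma~\ref{lem:envelope}, put $\hA=F_K(A)$ and $Z=\Lambda_{\le K}(B)\setminus\Lambda_{\le K}(A)$. Then:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\dim(R/\hA)=\dim(R/A)$ for every finite $R\subseteq B$;
\item the outputs of $Z$ are independent over $\hA B$;
\item no edge of $Y\cup Z$ has its input contained in $\hA$.
\end{enumerate}
\end{lemma}
\begin{proof}
We show by induction on $j\le K$ that $\Lambda_j(A)\subseteq\Lambda_j(B)$ and $F_j(A)\cap F_{j-1}(B)=F_{j-1}(A)$. For $j=1$, the inclusion is Lemma~\ref{lem:envelope}(b). For $j\ge2$, it follows from the equality for $j-1$. Given the inclusion, the outputs of $\Lambda_j(A)$ are independent over $F_{j-1}(B)$ by Lemma~\ref{lem:free}, and this gives the equality for $j$.

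It follows that $\hA\cap F_j(B)=F_j(A)$ for all $j\le K$. An edge of $\Lambda_j(B)$ with input in $\hA$ therefore belongs to $\Lambda_j(A)$, and an edge of $E(B)$ with input in $\hA$ belongs to $E(A)$. This is (c). Finally, $\hA=\acl(A\out\Lambda_{\le K}(A))$, and all outputs of $\Lambda_{\le K}(B)$ are independent over $B$. This gives (a) and (b).
\end{proof}

\subsection{Local formulas}

\begin{definition}[Local formulas]
Let $N,N'$ be admissible and let $D\subseteq N$ be closed. A \emph{$k$-map on $D$} is an elementary map $\sigma:F_k(D)\to N'$ that preserves $V$ and $\neg V$ and satisfies $\sigma f(\bar u)=f(\sigma\bar u)$ for $\bar u\subseteq F_{k-1}(D)$. A first-order formula $\chi(\bar x)$ is \emph{$k$-local} if
\[
 N\models\chi(\bar a)\quad\Longleftrightarrow\quad N'\models\chi(\sigma\bar a)
\]
whenever $\sigma$ is a $k$-map on $D$, both $D$ and $\sigma D$ are $k$-strong, and $\bar a\subseteq D$.
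\end{definition}

A $k$-map satisfies $\sigma F_j(D)=F_j(\sigma D)$ for $j\le k$. The $k$-local formulas are closed under Boolean combinations and are $k'$-local for $k'\ge k$. Taking for $\sigma$ an inclusion or an identity map gives two further properties.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} If $N\le N'$, a local formula with parameters in $N$ has the same truth value in $N$ and $N'$.
\item\label{L2} If $D$ is strong, the truth of a $k$-local formula with parameters in $D$ is unaffected by changing $V$ outside $F_k(D)$.
\end{enumerate}

Suppose that Lemma~\ref{lem:envelope} has been applied in an admissible structure $H$. Let $\bar c$ list $\bar a$ and the coordinates of $E(A)$, and put $G=F_{t+K}(\bar aX_0)$. This countable set contains $\hA$. Introduce a variable $v_g$ for each $g\in G$, and let $\Sigma$ consist of the following formulas.
\begin{enumerate}[label=(\roman*)]
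\item All $\Lang$-formulas, all equations $f(v_{\bar u})=v_g$, and all literals $V(v_g)$, $\neg V(v_g)$ that are true in $H$ when $v_g=g$.
\item For each $\Lang$-formula $\gamma(\bar v,\bar y_1,\ldots,\bar y_l)$ certifying that the $\bar y_j$ are distinct $(r+1)$-tuples forming a $K$-small rigid set over $\bar v$, the following statement: whenever $\bar y_1,\ldots,\bar y_l$ are edges satisfying $\gamma(v_{\bar c},\bar y_1,\ldots,\bar y_l)$, each $\bar y_j$ is one of the tuples $v_e$, $e\in E(A)$.
\end{enumerate}
The assignment $v_g=g$ satisfies $\Sigma$, by Lemma~\ref{lem:rigid}. By the same lemma, any assignment satisfying all the formulas (ii) makes $\acl(v_{\bar c})$ a $K$-strong set.

\begin{lemma}[Local descriptions]
\label{lem:description}
For each finite $\Sigma'\subseteq\Sigma$ there is a $(t+2K+1)$-local formula $\chi(\bar x)$, true of $\bar a$ in $H$, which implies $\exists\bar v\,(\bar x=v_{\bar a}\land\bigwedge\Sigma')$.
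\end{lemma}
\begin{proof}
Add to $\Sigma'$ formulas of type (i) saying that the tuples $v_e$, $e\in X_0$, are distinct edges forming an $s$-small rigid set over $v_{\bar a}$. Each $g\in G$ is obtained from $\bar aX_0$ by a finite derivation, using algebraic formulas and applications of $f$ nested to depth at most $t+K$. For every variable that occurs, add the formulas of type (i) recording such a derivation. They certify that this variable, and every auxiliary variable of its derivation, lies in $F_{t+K}(v_{\bar a}v_{X_0})$. Let $\chi$ be the formula $\exists\bar v\,(\bar x=v_{\bar a}\land\bigwedge\Sigma'')$, where $\Sigma''$ is the enlarged finite set.

Let $D$ be $(t+2K+1)$-strong and contain the values of $\bar x$. Consider an assignment satisfying $\bar x=v_{\bar a}$ and the conjuncts of type (i). Since $s\le t$, Lemma~\ref{lem:rigid} puts $v_{X_0}$ in $D$. Hence all of $\bar v$ lies in $F_{t+K}(D)$. This set is $K$-strong by Lemma~\ref{lem:free}, so it also contains every list of edges satisfying the premise of a conjunct of type (ii). All quantifiers of $\chi$ can therefore be restricted to $F_{t+K}(D)$. A $(t+2K+1)$-map on $D$ sends this set onto $F_{t+K}(\sigma D)$, and preserves in both directions the $\Lang$-formulas, the predicate and the graph of $f$. This proves locality.
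\end{proof}

\section{Parity rules and the truth predicate}
\label{sec:truth}

A \emph{rule system} assigns to every normal formula $\psi(\bar x)$ of level $n$ a $\rho_n$-local formula $\chi_\psi(\bar x)$. The \emph{rule} of an instance $(\psi,\bar a)$ is the first-order condition
\begin{equation}
 \chi_\psi(\bar a)\quad\Longleftrightarrow\quad
 |V\cap\Code(\psi,\bar a)|\text{ is odd}.
 \label{eq:rule}
\end{equation}
A \emph{stage} for the rule system is an admissible structure on a closed subset of $M$, of cardinality less than $|M|$, in which all rules hold. An \emph{extension} of a stage $N$ is a stage $N'\ge N$ with $|N'|\le|N|+\aleph_0$. We first show how to satisfy the rules of an arbitrary system. We then choose the system so that $\chi_\psi$ becomes equivalent to $\psi$.

\subsection{Free elements and pivots}
\label{subsec:pivots}

Fix a rule system. In this subsection $N'$ is admissible, $C\subseteq N'$ is strong, and $N'=\bigcup_jF_j(C)$. The \emph{height} $\hgt(\bar u)$ of an element or tuple is the least $j$ with $\bar u\subseteq F_j(C)$. Call the outputs of the edges outside $E(C)$ \emph{free elements}. By Lemma~\ref{lem:free}, they are independent over $C$, and each is the output of exactly one edge $e$, for which $\hgt(\out e)=\hgt(\inp e)+1$. Every value of $f$ of positive height is free. The set $F_j(C)$ is the closure of $C$ and the free elements of height at most $j$.

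A product $z*y$ is \emph{proper} if $z$ is free and $\hgt(z)>\hgt(y)$. In that case $\hgt(z\circ y)=\hgt(z)$, so $z*y$ is free of height $\hgt(z)+1$.

\begin{lemma}[Unique reading]
\label{lem:reading}
If $z*y$ and $z'*y'$ are proper and equal, then $z=z'$ and $y=y'$.
\end{lemma}
\begin{proof}
A free element determines its edge, so $z\circ y=z'\circ y'$. Hence $z$ and $z'$ have the same height $j$, and $z'\in\acl(F_{j-1}(C)\,z)$. Independence of the free elements gives $z=z'$, and cancellation gives $y=y'$.
\end{proof}

For an instance $(\psi,\bar a)$, say that the pair $(p,q)$ \emph{escapes} if $\hgt(z_{p,q})>\hgt(\bar a)$. The instance is \emph{open} if some pair escapes. For each open instance choose a code of maximal height, and call it the \emph{pivot} of the instance.

\begin{lemma}[Pivots]
\label{lem:pivot}
Let $u$ be the pivot of an open instance $(\psi,\bar a)$ of level $n$.
\begin{enumerate}[label=\textup{(\alph*)}]
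\item For some $p,q$, we have $u=z_{p,q}*W(\psi,\bar a)$ with all these products proper, and $\hgt(u)>\hgt(\bar a)+\rho_n$.
\item No other instance has the pivot $u$. Every other code of $(\psi,\bar a)$ either has height less than $\hgt(u)$ or is not a pivot of any instance.
\end{enumerate}
Moreover, by changing $V$ only at pivots one can satisfy the rules of all open instances.
\end{lemma}
\begin{proof}
Write $W=W(\psi,\bar a)$. If $(p,q)$ escapes, all products in $z_{p,q}*W$ are proper, and this code has height greater than $\hgt(\bar a)+|W|$. Otherwise the code has height at most $\hgt(\bar a)+|W|$. This proves (a). Suppose that one element arises from escaping pairs of two instances. By Lemma~\ref{lem:reading}, one of their words is a suffix of the other, so the instances coincide. This proves (b).

Now set the values of $V$ at pivots by recursion on height. When the height of $u$ is reached, the values at all other codes of its instance are final, by (b). The truth value of $\chi_\psi(\bar a)$ is also final, by (a) and \ref{L2} applied to the strong set $F_{\hgt(\bar a)}(C)$. Choose $V(u)$ so that \eqref{eq:rule} holds.
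\end{proof}

Instances that are not open cannot be corrected in this way. The next lemma locates them and bounds their level.

\begin{lemma}[Instances without a pivot]
\label{lem:trapped}
Let $(\psi,\bar a)$ be an instance of level $n$ that is not open.
\begin{enumerate}[label=\textup{(\alph*)}]
\item All edges used to compute the elements $z_{p,q}$ belong to $E(C)$.
\end{enumerate}
Suppose in addition that $N\le N'$, $N\subseteq C$ and $\bar a\not\subseteq N$, and that $Y=E(C)\setminus E(N)$ is finite and $s$-small over $N$. Then:
\begin{enumerate}[label=\textup{(\alph*)},start=2]
\item for some entry $a$ of $\bar a$, the tuple $a\circ0$ is the input of an edge of $Y$, and so is one of $a_j\circ0$, $a\circ a_j$ for every $j$;
\item $\rho_n<s(s+1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\hgt(\bar a)>0$ and $p$ is an entry of maximal height, then $(p,0)$ escapes. Hence $\bar a\subseteq C$. If an intermediate value in the computation of $z_{p,q}$ had positive height, all later products would be proper and $(p,q)$ would escape. This proves (a).

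Choose an entry $a\notin N$. If $a_j\notin N$, then $a_j\circ0\not\subseteq N$. If $a_j\in N$, then $a\circ a_j\not\subseteq N$. Thus (b) follows from (a).

For $q\in\{0,1\}$, consider the sequence of $\rho_n+1$ edges computing $z_{a,q}$. We claim that one of the two sequences consists of distinct edges outside $E(N)$. Suppose not. Cut each sequence just before its first repeated edge or edge of $E(N)$, and let $P$ be the union of the two initial segments. For $e\in P$, the tuple $(\out e)\circ0$ is the input of an edge of $P\cup E(N)$. Therefore $\dim(P/N)=\dim(\inp P/N)$. Every input in $P$ has the form $x\circ0$ or $x\circ1$ and so has dimension at most one. The two distinct inputs $a\circ0$ and $a\circ1$ together have dimension one. Hence $\delta(P/N)<0$, contrary to $N\le N'$. This proves the claim, and (c) follows from Lemma~\ref{lem:small}(d).
\end{proof}

Let $P\subseteq M$ be closed, with $|P|<|M|$, and let $f$ be a partial function from $P^r$ to $P$. Its \emph{free completion} is formed in $\omega$ rounds. In each round, assign values to all tuples of the current set at which $f$ is undefined, choosing these values independent over the current set, and then take the closure. This is possible in $M$ for reasons of cardinality. The result has at most $|P|+\aleph_0$ elements, and all newly assigned values are independent over $P$.

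\begin{lemma}[Existence of stages]
\label{lem:stages}
There is a countable stage. For every stage $N$ and every $x\in M$, some extension of $N$ contains $x$.
\end{lemma}
\begin{proof}
For the first assertion, take the free completion of $C=\acl(\varnothing)$ with $f$ nowhere defined. Then $C$ is strong and has no edges, so the completion is admissible. All instances are open by Lemma~\ref{lem:trapped}(a), and Lemma~\ref{lem:pivot} supplies $V$.

For the second, take the free completion of $C=\acl(Nx)$, with $f$ defined on $N$ only. Both $N$ and $C$ are strong in it, and $E(C)=E(N)$. Extend $V$ arbitrarily and correct it at pivots. Instances with parameters in $N$ satisfy their rules by \ref{L1}. All other instances are open by Lemma~\ref{lem:trapped}(b).
\end{proof}

\subsection{Copying a witness}

Suppose that the formulas $\chi_{\psi'}$ have been chosen for all levels below $n$. Let $T_n$ be the theory of the admissible structures that satisfy all rules of those levels.

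\begin{definition}[Forcing a witness]
A formula $\chi(\bar x)$ \emph{forces} a normal formula $\psi(\bar x)$ of level $n$ if the following holds for every rule system extending the choices already made: whenever a stage $N$ satisfies $\chi(\bar a)$, some extension of $N$ satisfies $\psi(\bar a)$.
\end{definition}

The quantification over all later choices is what removes the circularity. It includes the choice of the rule for $\psi$ itself.

\begin{proposition}[A local criterion for a witness]
\label{prop:criterion}
For every normal $\psi$ of level $n$ there is a $\rho_n$-local formula $\chi$ that forces $\psi$ and satisfies $T_n\vdash\forall\bar x\,(\psi\to\chi)$.
\end{proposition}
\begin{proof}
The $\rho_n$-local formulas forcing $\psi$ are closed under finite disjunctions, including the empty one. By compactness it suffices to prove the following: if $H\models T_n$ and $H\models\psi(\bar a)$, then some such formula is true of $\bar a$ in $H$. Suppose that this fails for $H$ and $\bar a$.

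Write $m=m_n$. Let $\bar b$ consist of $\bar a$ and a witness for $\psi(\bar a)$, so that $|\bar b|\le m$. Apply Lemmas~\ref{lem:envelope}--\ref{lem:position} with $K=m(m+1)$. We keep their notation $A,B,Y,Z,\hA,s,t$, as well as the tuple $\bar c$ and the set $\Sigma$ of Lemma~\ref{lem:description}. Since $m\ge10$ and $s\le2m^3$,
\begin{equation}
 t+2K+1\le\rho_n,\qquad s(s+1)\le\rho_n.
 \label{eq:bounds}
\end{equation}
Put $\Omega=F_K(B)$, a countable set. Let $\bar d$ list $\bar b$ and the coordinates of $E(B)$, so that $B=\acl(\bar d)$. By \eqref{eq:length}, codes of level below $n$ use at most $m$ products, and the formulas $\chi_{\psi'}$ of those levels are $m$-local.

We shall copy larger and larger finite parts of $\Omega$ over stages at which forcing fails. An ultraproduct will show that almost all the copies give extensions satisfying $\psi$.

\medskip\noindent\emph{Step 1: finite copies.}
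Choose an increasing sequence of supported sets with union $\Lambda_{\le K}(B)$, and let $Z_i$ be their intersections with $Z$. Choose increasing finite sets
\[
 P_i\subseteq\acl(\hA\,B\out Z_i)
\]
with union $\Omega$, such that $P_i$ contains $\bar d$ and the coordinates of $Z_i$. Put $Q_i=P_i\cap\hA$. By adding elements of $\hA$, arrange that $\dim(P_i/Q_i)=\dim(P_i/\hA)$.

Choose an $\Lang$-formula $\varphi_i$ true of an enumeration of $P_i$ that states that its entries are distinct and, for all $R,R'\subseteq P_i$, certifies the actual value of $\dim(R/Q_iR')$ as an upper bound. Arrange also that each $\Lang$-formula true of a tuple from $\Omega$ is implied by all but finitely many $\varphi_i$. Let $\varphi_i^\sharp$ be given by \ref{G2}, with $Q_i$ as the parameters.

Choose finite sets $\Sigma_i\subseteq\Sigma$ in the variables indexed by $Q_i$. We require that $\Sigma_i$ contain $\varphi_i^\sharp$ and the $V$-literals for $Q_i$, and that each formula of $\Sigma$ whose variables are indexed by $\hA$ belong to all but finitely many $\Sigma_i$. Lemma~\ref{lem:description} turns $\Sigma_i$ into a $\rho_n$-local formula true of $\bar a$. By assumption, this formula does not force $\psi$. Hence there are a rule system extending the given choices, a stage $N_i$ for it, and an assignment $\sigma_i:Q_i\to N_i$ satisfying $\Sigma_i$, such that
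\begin{equation}
 \text{no extension of $N_i$ satisfies $\psi(\sigma_i\bar a)$.}
 \label{eq:failure}
\end{equation}

By \ref{G2}, extend $\sigma_i$ to a solution $\sigma_i:P_i\to M$ of $\varphi_i$ with $\dim(\sigma_iP_i/N_i)\ge\dim(P_i/Q_i)$. Then
\begin{equation}
 \dim(\sigma_iR/N_i)=\dim(R/Q_i)=\dim(R/\hA)\qquad(R\subseteq P_i).
 \label{eq:matroid}
\end{equation}
Indeed, $\varphi_i$ gives the upper bound on the left side, and the lower bound follows from
\[
 \dim(\sigma_iR/N_i)=\dim(\sigma_iP_i/N_i)-\dim(\sigma_iP_i/N_i\,\sigma_iR)
 \ge\dim(P_i/Q_i)-\dim(P_i/Q_iR).
\]

Declare $\sigma_ie$ to be an edge for each $e\in Y\cup Z_i$. These edges have distinct inputs, and by Lemma~\ref{lem:position}(c) and \eqref{eq:matroid} none of the inputs is contained in $N_i$. We have thus extended the function of $N_i$ to a partial function on $\acl(N_i\,\sigma_iP_i)$. Let $N_i'$ be its free completion, and put $C_i=\acl(N_i\,\sigma_i\bar d)$.

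By Lemma~\ref{lem:position}(b) and \eqref{eq:matroid}, the outputs of all edges outside $E(N_i)\cup\sigma_iY$ are independent over $C_i$. Consequently $C_i$ is strong in $N_i'$, and
\begin{equation}
 E(C_i)=E(N_i)\cup\sigma_iY.
 \label{eq:edges}
\end{equation}
By Lemmas~\ref{lem:envelope}(c) and~\ref{lem:position}(a), together with \eqref{eq:matroid}, the set $\sigma_iY$ is $s$-small over $N_i$ and its subsets have $\delta\ge0$ over $N_i$. Hence $N_i$ is strong in $N_i'$, and $N_i'$ is admissible. Since $Z_i$ comes from a supported set, \eqref{eq:matroid} also gives $\sigma_iP_i\subseteq F_K(C_i)$, and therefore $N_i'=\bigcup_jF_j(C_i)$. Section~\ref{subsec:pivots} now applies to $N_i'$ and $C_i$, and the outputs of $\sigma_iZ_i$ are free elements.

Extend the predicate of $N_i$ to $N_i'$ so that $\sigma_i$ preserves $V$ and $\neg V$ on $P_i$. This is consistent because $\sigma_iP_i\cap N_i=\sigma_iQ_i$. Then correct the predicate at pivots by Lemma~\ref{lem:pivot}. The rules of all open instances hold in $N_i'$. So do the rules of all instances with parameters in $N_i$, by \ref{L1}.

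\medskip\noindent\emph{Step 2: the limit copy.}
Fix a nonprincipal ultrafilter on the indices; ``almost all'' refers to it. Let $N^*$, $N'^*$ and $C_h^*$ be the ultraproducts of the $N_i$, the $N_i'$ and the $F_h(C_i)$. By \ref{G1}, a lower bound on the dimension of a tuple over a set passes from the factors to the ultraproduct. Thus every $C_h^*$ is strong in the admissible structure $N'^*$. Also $F_j(C_h^*)\subseteq C_{h+j}^*$.

The maps $\sigma_i$ induce an elementary map $\sigma:\Omega\to N'^*$. It commutes with $f$ on $F_{K-1}(B)$, since an edge with input in that set either lies in $\hA$, and is then recorded in $\Sigma$, or belongs to $Y\cup Z$. Hence $\sigma F_j(B)=F_j(\sigma B)$ for $j\le K$. The formulas (ii) of $\Sigma$ show that $\sigma A$ is $K$-strong in $N^*$.

We claim that $\sigma B$ is $K$-strong in $N'^*$. Let $X$ be $K$-small and rigid over $\sigma B$, and suppose that $X'=X\setminus E(\sigma B)$ is nonempty. Then $X'$ is $K$-small over $\sigma B$ and $\delta(X'/\sigma B)<0$. Lemma~\ref{lem:rigid} gives $X\subseteq E(C_0^*)$, so $X'\subseteq E(N^*)$ by \eqref{eq:edges}. By \eqref{eq:matroid} and Lemma~\ref{lem:position}(a),
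\[
 \dim(\sigma\bar d/N^*)\ge\dim(\bar d/A)=\dim(\sigma\bar d/\sigma A).
\]
Thus $\sigma B$ and $N^*$ are independent over $\sigma A$, and $\delta(X'/\sigma A)=\delta(X'/\sigma B)<0$. By Lemma~\ref{lem:small}(c), the set $X'$ is $K$-small over $\sigma A$. This is impossible because $\sigma A$ is $K$-strong in $N^*$. The claim follows from Lemma~\ref{lem:rigid}. By Lemma~\ref{lem:free},
\begin{equation}
 F_j(B)\text{ and }\sigma F_j(B)\text{ are $m$-strong for }j\le K-m.
 \label{eq:bothstrong}
\end{equation}

\medskip\noindent\emph{Step 3: reading a pivot backwards.}
Let $j\le K$ and $g\in F_j(B)$, and suppose that $\sigma_ig$ is a proper product $z_i*y_i$ for almost all $i$. We show that the elements $[z_i]$ and $[y_i]$ of the ultraproduct lie in $\sigma F_j(B)$.

Choose a supported subset of $\Lambda_{\le j}(B)$ such that $g$ is algebraic over $B$ and its outputs, and let $U$ be its intersection with $Z$. For large $i$, the set $O_i=\out\sigma_iU$ consists of free elements. By \eqref{eq:matroid}, both $\sigma_ig$ and $\inp\sigma_iU$ lie in $\acl(C_iO_i)$. Independence of the free elements gives $\sigma_ig=\out\sigma_ie$ for some $e\in U$, and therefore $z_i\circ y_i=\inp\sigma_ie$. It follows that $z_i$ is algebraic over $C_iO_i$ and free elements of height less than $\hgt(z_i)$. By independence again, $z_i=\out\sigma_ie'$ for some $e'\in U$.

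As $U$ is finite, $e$ and $e'$ can be taken the same for almost all $i$. Then $[z_i]=\sigma\out e'$, and $[y_i]$ is algebraic over this element and $\sigma\inp e$. Both lie in the closed set $\sigma F_j(B)$.

\medskip\noindent\emph{Step 4: the corrections agree with $H$.}
Call $g\in\Omega$ \emph{preserved} if $V(g)$ in $H$ and $V(\sigma g)$ in $N'^*$ have the same truth value. If $\sigma_ig$ is not a pivot for almost all $i$, then $g$ is preserved by construction. Put $j_h=K-hm$. We prove by induction on $h=0,\ldots,m$ that
\begin{equation}
 \text{every $g\in F_{j_h}(B)$ with $\sigma g\in C_h^*$ is preserved.}
 \label{eq:induction}
\end{equation}
Pivots have positive height, which settles $h=0$.

Let $h\ge1$. We may assume that, for almost all $i$, the element $\sigma_ig$ is the pivot of an instance $(\psi_i,\bar u_i)$. Its height is at most $h\le m<\rho_n$, so the level of $\psi_i$ is below $n$ by Lemma~\ref{lem:pivot}(a). There are finitely many such formulas, so $\psi_i$ is a fixed formula $\psi'$, of level $n'<n$, for almost all $i$. Apply Step~3 repeatedly along the word $W(\psi',\bar u_i)$. It gives $[\bar u_i]=\sigma\bar u$ for some $\bar u\subseteq F_{j_h}(B)$.

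The codes of $(\psi',\bar u)$ lie in $F_{j_h+m}(B)=F_{j_{h-1}}(B)$. The map $\sigma$ sends them bijectively to the codes of $(\psi',\sigma\bar u)$, and $g$ is one of them. Let $g'$ be another. By Lemma~\ref{lem:pivot}(b), either $\sigma g'\in C_{h-1}^*$, or $\sigma_ig'$ is not a pivot for almost all $i$. In both cases $g'$ is preserved.

Next we compare the two truth values of $\chi_{\psi'}$. Let $\widetilde V$ be the predicate on $N'^*$ that is transported from $H$ on $\sigma F_{j_{h-1}}(B)$ and equals $V$ elsewhere. With this predicate, $\sigma$ restricts to an $m$-map on $F_{j_h}(B)$. By \eqref{eq:bothstrong} and locality,
\[
 H\models\chi_{\psi'}(\bar u)\quad\Longleftrightarrow\quad
 (N'^*,\widetilde V)\models\chi_{\psi'}(\sigma\bar u).
\]
The induction hypothesis says that $\widetilde V$ and $V$ agree on $C_{h-1}^*$. Lemma~\ref{lem:pivot}(a) places $\sigma\bar u$ in the strong set $C^*_{h-1-\rho_{n'}}$. By \ref{L2}, we may replace $\widetilde V$ by $V$ in the displayed equivalence.

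The rule of $(\psi',\bar u)$ holds in $H$, because $H\models T_n$. The rule of $(\psi',\sigma\bar u)$ holds in $N'^*$, because $(\psi',\bar u_i)$ is open for almost all $i$. Hence the two parities are equal. All codes other than $g$ are preserved, so $g$ is preserved too. This proves \eqref{eq:induction}.

Since $j_m=m$ and $\sigma F_m(B)\subseteq C_m^*$, every element of $F_m(B)$ is preserved. Thus $\sigma$ restricts to an $m$-map on $B$.

\medskip\noindent\emph{Step 5: the remaining rules.}
Suppose that for almost all $i$ the rule of some instance $(\psi_i,\bar u_i)$ fails in $N_i'$. This instance is not open, and $\bar u_i\not\subseteq N_i$. By Lemma~\ref{lem:trapped}(c) and \eqref{eq:bounds}, its level is below $n$. We may again assume that $\psi_i$ is a fixed formula $\psi'$.

Lemma~\ref{lem:trapped}(b) determines $\bar u_i$ from the inputs of $\sigma_iY$ by one of finitely many systems of equations. One system occurs for almost all $i$, so $[\bar u_i]\subseteq\acl(\sigma Y)\subseteq\sigma B$. Write $[\bar u_i]=\sigma\bar u$ with $\bar u\subseteq B$. The codes of $(\psi',\bar u)$ lie in $F_m(B)$. By Step~4 and \eqref{eq:bothstrong}, the map $\sigma$ preserves both sides of the rule. This rule holds in $H$, hence in $N'^*$, hence in almost all $N_i'$, a contradiction.

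Therefore $N_i'$ is an extension of the stage $N_i$ for almost all $i$. The $m$-map $\sigma$ carries the witness $\bar b$ to a witness for $\psi(\sigma\bar a)$. So $N_i'\models\psi(\sigma_i\bar a)$ for almost all $i$, contrary to \eqref{eq:failure}.
\end{proof}

\subsection{The collapse}

\begin{theorem}[Truth predicates over geometric structures]
\label{thm:main}
Let $\M$ be a full geometric structure of countable signature with distinct constants $0,1$, and let $r,\circ$ be as in Section~\ref{subsec:codes}. There are $f:M^r\to M$ and $V\subseteq M$ such that every instance satisfies
\begin{equation}
 (\M,f,V)\models\psi(\bar a)\quad\Longleftrightarrow\quad
 |V\cap\Code(\psi,\bar a)|\text{ is odd}.
 \label{eq:truth}
\end{equation}
If the signature of $\M$ is finite, then
\[
 \boxed{\Pclass(\M,f,V)=\NPclass(\M,f,V),}
\]
whether or not programs may use finitely many additional constants.
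\end{theorem}
\begin{proof}
By recursion on the level, choose each $\chi_\psi$ according to Proposition~\ref{prop:criterion}. This defines a rule system. Let $\kappa=|M|$, and list all instances with parameters in $M$ as $(\psi_\alpha,\bar a_\alpha)$, $\alpha<\kappa$.

We build a $\le$-chain of stages $N_\alpha$ with $|N_\alpha|\le|\alpha|+\aleph_0$. Lemma~\ref{lem:stages} supplies $N_0$. Given $N_\alpha$, use the same lemma to pass to an extension containing $\bar a_\alpha$. If $\chi_{\psi_\alpha}(\bar a_\alpha)$ holds there, pass to a further extension satisfying $\psi_\alpha(\bar a_\alpha)$. The result is $N_{\alpha+1}$. At limit ordinals take unions. A union is admissible and contains each earlier member as a strong set, because these conditions concern finitely many edges at a time. It satisfies all rules by \ref{L1}.

The union of the whole chain has universe $M$, and for the same reasons it is a model of every $T_n$. Hence $\psi(\bar a)$ implies $\chi_\psi(\bar a)$ in it. Conversely, if $\chi_\psi(\bar a)$ holds in the union, then by \ref{L1} it held when this instance was treated. A witness was added at that step, and it remains a witness. Thus $\psi$ and $\chi_\psi$ are equivalent, and the rules \eqref{eq:rule} become \eqref{eq:truth}.

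To decide $\SAT(\M,f,V)$, put the input formula into normal form $\psi$, compute its codes, remove repetitions by equality tests, and count modulo two the codes in $V$. If $\psi$ has level $n$, then $m_n\le\max(10,|w_\psi|^{11})$. There are at most $(|w_\psi|+2)^2$ codes, and by \eqref{eq:length} each requires at most $m_n^{11}$ products. The algorithm runs in polynomial time, and Proposition~\ref{prop:sat} completes the proof.
\end{proof}

\begin{remark}[Primitives used by the algorithm]
The algorithm uses only $\circ$, $f$, $V$, $0$, $1$ and equality. The collapse therefore holds in every reduct of finite signature that retains these. Moreover, the matrix of a normal formula may contain arbitrary $\Lang$-formulas. The same algorithm thus decides the first-order theory of $\M$ with parameters in polynomial time, with no bound on quantifier alternation.
\end{remark}

\section{Fields and other structures with \texorpdfstring{$\Pclass=\NPclass$}{P = NP}}
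\label{sec:fields}

\subsection{The real and complex numbers}

\begin{corollary}[Positive answer to Question~\ref{question}]
\label{cor:fields}
Each of the following structures has an expansion by one unary function and one unary predicate satisfying $\Pclass=\NPclass$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item the ordered field $\R$, and each of its o-minimal expansions of finite signature;
\item the field $\CC$, and every uncountable algebraically closed field;
\item every finite extension of $\Q_p$.
\end{enumerate}
\end{corollary}
\begin{proof}
O-minimal expansions of $\R$ have exchange and uniform finiteness \cite{vdDbook}, and their infinite definable sets of reals contain intervals. Algebraically closed fields are strongly minimal, so they are geometric and their infinite definable sets of elements are cofinite. Finite extensions of $\Q_p$ are geometric, and their infinite definable sets of elements have nonempty interior \cite{vdD1989}. All these structures are therefore full. Apply Theorem~\ref{thm:main} with $r=1$ and $x\circ y=x+y$.
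\end{proof}

\begin{corollary}[One real function]
\label{cor:onefunction}
There is a function $g:\R\to\R$ such that $\Pclass=\NPclass$ over $(\R;+,-,\cdot,/,<,0,1,g)$, where $x/0=0$. There is also a function $g$ for which $\Pclass\ne\NPclass$ over this structure.
\end{corollary}
\begin{proof}
Take $f,V$ from Corollary~\ref{cor:fields} for the ordered field with division. Define a bijection $\eta:\R\to(0,\infty)$ and the function $g$ by
\[
 \eta(y)=\begin{cases}1+y,&y\ge0,\\ 1/(1-y),&y<0,\end{cases}
 \qquad
 g(x)=\begin{cases}\eta(f(x)),&x\in V,\\ -\eta(f(x)),&x\notin V.\end{cases}
\]
Then $V(x)$ is equivalent to $g(x)>0$, and $f(x)=\eta^{-1}(|g(x)|)$. Each set of primitives simulates the other in a bounded number of steps, so the two structures have the same classes $\Pclass$ and $\NPclass$.

For the second assertion, let $g$ be injective with image linearly independent over $\Q$. Then $(x,y)\mapsto g(x)+2g(y)$ is injective, and Theorem~\ref{thm:pairing} applies.
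\end{proof}

\subsection{Local fields}

\begin{corollary}[Dichotomy for local fields]
\label{cor:local}
A local field has an expansion of finite signature with $\Pclass=\NPclass$ if and only if its characteristic is zero.
\end{corollary}
\begin{proof}
The local fields of characteristic zero are $\R$, $\CC$ and the finite extensions of the fields $\Q_p$. They are covered by Corollary~\ref{cor:fields}. A local field of characteristic $p$ has the form $\mathbb F_q((\tau))$. Since $\tau$ is not a $p$-th power, the additive map $(x,y)\mapsto x^p+\tau y^p$ is injective. Theorem~\ref{thm:pairing} then applies to every finite expansion.
\end{proof}

\subsection{Arbitrary geometric theories}

\begin{corollary}[Geometric theories]
\label{cor:theories}
Let $T$ be the theory of a geometric structure of finite signature with two distinct constants. In every infinite cardinality, some model of $T$ has an expansion by one binary operation and one unary predicate satisfying $\Pclass=\NPclass$.
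\end{corollary}
\begin{proof}
Form an elementary chain of countable models of length $\omega_1$ in which every infinite definable set gains a point at each successor step. Its union is full, so Theorem~\ref{thm:main} applies with $r=2$. For each $\psi$, the universal closure of \eqref{eq:truth} is a first-order sentence. The same algorithm is therefore correct in every elementarily equivalent structure, and the L\"owenheim--Skolem theorems give all infinite cardinalities.
\end{proof}

\section{Concluding observations}
\label{sec:conclusion}

Theorems~\ref{thm:pairing} and~\ref{thm:main} describe opposite situations. A definable injection $M^2\to M$ excludes a collapse in every finite expansion. The dimension theory of a full geometric structure forbids such an injection, and it suffices to produce a collapse. There is no conflict between the two results. Lemma~\ref{lem:reading} recovers the factors of a product only relative to the heights at one step of the construction, and those heights are not part of the final structure.

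For the model of Blum, Shub and Smale, the result is a relativization barrier with oracles of arity one. A proof of $\Pclass\ne\NPclass$ over $\R$ or $\CC$ cannot remain valid after the addition of an arbitrary unary function and unary predicate. In particular, a superpolynomial lower bound cannot rest only on the fact that each instruction reads a bounded number of field elements.

Two questions remain. We do not know whether a predicate alone suffices over $\R$ or $\CC$, since our codes depend on the added function. We also do not know whether the function of Corollary~\ref{cor:onefunction} can be chosen Borel, since the construction uses a well-ordering of the field.

\end{document}
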